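\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\LLL{{\mathcal L}}
\def\symm{{\mathfrak S}}
\def\HHH{{\mathrm H}}
\def\hz{{\hat 0}}
\def\ho{{\hat 1}}

\begin{document}

\title{Linear extension sums by insertion of letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boussicault, F\'eray, Lascoux and Reiner used valuations on cones to evaluate sums of rational functions over linear extensions, and showed that strongly planar posets give complete intersection semigroup rings. We reprove their theorems by short inductions, with one telescoping sum in place of the theory of valuations.
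\end{abstract}

\maketitle

\section{Introduction}

Write the linear extensions of a finite nonempty poset $P$ as words $w=w_1\cdots w_n$, and let $\LLL(P)$ be the set of them. Our subject is the pair of sums
\begin{align*}
\Psi_P&:=\sum_{w\in\LLL(P)}\psi(w),\qquad\text{where }\ \psi(w):=\prod_{i=1}^{n-1}\frac1{x_{w_i}-x_{w_{i+1}}},\\
\Phi_P&:=\sum_{w\in\LLL(P)}\ \prod_{i=1}^{n}\frac1{x_{w_1}+\cdots+x_{w_i}}.
\end{align*}
Boussicault, F\'eray, Lascoux and Reiner \cite{BFLR} recognized these as Laplace transforms of cones, and derived three evaluations. We begin by stating them. The first, which we regard as the main theorem, is given in the ring-theoretic form reached in \cite[\S8]{BFLR}.

\subsection{Strongly planar posets}

Let $k$ be a field. The \emph{root cone} of $P$, its semigroup ring and its Hilbert series are
\[
K_P:=\RR_+\{e_i-e_j: i\lessdot_P j\},\qquad
R_P:=\bigoplus_{z\in K_P\cap\ZZ^P}k\,t^z,\qquad
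\HHH_P:=\sum_{z\in K_P\cap\ZZ^P}X^z .
\]
Let $\hat P$ be $P$ with a new minimum $\hz$ and a new maximum $\ho$. Call $P$ \emph{strongly planar} if the Hasse diagram of $\hat P$ can be drawn with rising edges and no crossings. Fix such a drawing and erase $\hz,\ho$. Each bounded region $\rho$ that remains lies between two saturated chains from an element $\min(\rho)$ to an element $\max(\rho)$. Introduce a variable $U_{ij}$ for each cover $i\lessdot_P j$, and let $f_\rho$ be the product of the variables along the left chain minus the product along the right chain.

\begin{thmA}[{\cite[Corollary 8.10]{BFLR}; part (iii) is due to Greene \cite{Greene}}]
Let $P$ be strongly planar.
\begin{enumerate}
\item[(i)] The $f_\rho$ form a regular sequence, and $U_{ij}\mapsto t_i/t_j$ induces an isomorphism $k[U_{ij}]/(f_\rho)_\rho\cong R_P$. Thus $R_P$ is a complete intersection.
\item[(ii)] $\displaystyle \HHH_P=\frac{\prod_\rho(1-X_{\min(\rho)}/X_{\max(\rho)})}{\prod_{i\lessdot_P j}(1-X_i/X_j)}$.
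\item[(iii)] $\displaystyle \Psi_P=\frac{\prod_\rho(x_{\min(\rho)}-x_{\max(\rho)})}{\prod_{i\lessdot_P j}(x_i-x_j)}$ if $P$ is connected, and $\Psi_P=0$ otherwise.
\end{enumerate}
\end{thmA}

\subsection{Skew diagram posets}

Let $D=\lambda/\mu$ be a skew diagram in English notation. Number its rows $1,\dots,r$ from the top and its columns $1,\dots,c$ from the right. The poset $P_D$ has elements $x_1,\dots,x_r,y_1,\dots,y_c$, which also serve as variables, and relations $x_i<y_j$ for $(i,j)\in D$. A \emph{path} is a sequence of cells of $D$ that moves by unit steps south or west.

\begin{thmB}[{\cite[Theorem B]{BFLR}}]
With $\pi$ running over the paths from $(1,1)$ to $(r,c)$,
\[
\Psi_{P_D}=\sum_\pi\frac1{\prod_{(i,j)\in\pi}(x_i-y_j)}
=\frac{\sum_\pi\prod_{(i,j)\in D\setminus\pi}(x_i-y_j)}{\prod_{(i,j)\in D}(x_i-y_j)}.
\]
If $\mu=\emptyset$ and the columns are renumbered from the left, then the numerator and denominator are the double Schubert polynomials of the permutations with Lehmer codes $(0,\lambda_2-1,\dots,\lambda_r-1)$ and $\lambda$, respectively.
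\end{thmB}

The case $\mu=\emptyset$ goes back to Boussicault \cite{Bo}.

\subsection{Forests}

A \emph{forest} is a poset in which no element has two upper covers.

\begin{thmC}[Chapoton, Hivert, Novelli and Thibon \cite{CHNT}]
If $P$ is a forest, then $\Phi_P=\prod_{i\in P}h_i^{-1}$, where $h_i:=\sum_{j\le_P i}x_j$.
\end{thmC}

\subsection{Earlier proofs}

In \cite{BFLR}, Theorem A(i) is obtained by generating the toric ideal with circuit binomials, splitting into biconnected components, proving a theorem on closing notches, and opening notches along a disconnecting chain. Part (iii) then comes from a residue of the Hilbert series. Theorem B is obtained by triangulating an order polytope, and its Schubert form by the pipe dream formula.

M\'esz\'aros \cite{Me} reproved A(ii), A(iii), the path formula and the notch formulas by dissecting root polytopes. Her formulas for $\Psi_P$ start from the Laplace transform interpretation of \cite{BFLR}, and she does not treat the presentation A(i). Csar \cite{Csar} extended Theorem A to signed posets. Part A(iii) alone has elementary inductive proofs \cite{Greene,BF}, and the gain claimed here for Theorem A is that one equally elementary induction yields all three parts.

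\subsection{The perspective of insertion}

Summing $\psi$ over the ways to insert a letter into a word gives a telescoping sum (Section~\ref{sec:insert}). A strongly planar poset is built from a chain by attaching paths on its left side, and each path adds at most one relation to the ring and one explicit factor to each of $\HHH_P$ and $\Psi_P$. This proves Theorem A (Section~\ref{sec:A}) without quoting any result on cones or toric ideals. Inserting two letters gives the recurrence for lattice paths, and hence Theorem B (Section~\ref{sec:B}). Section~\ref{sec:C} records the standard induction for Theorem C.

The notch theorem and the Laplace transform interpretation are therefore not needed. As they are of independent interest, Section~\ref{sec:cone} gives direct proofs of both.

Several ingredients are borrowed. The telescoping sum appears in the pruning lemma of Boussicault and F\'eray \cite[\S3.2]{BF}, and the inclusion--exclusion in Proposition~\ref{prop:two} is a relative of their main transformation. Dismantling a planar lattice from its boundary is classical \cite{BFR,KR}. Proposition~\ref{prop:ring} is a case of gluing of semigroups \cite{FMS}; compare the ring graphs of \cite{GRV}, which are built by attaching paths at adjacent vertices.

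\section{Inserting letters}\label{sec:insert}

Throughout this section, $w$ is a nonempty word of distinct letters, and $a$ precedes $b$ in the padded word $\hz\,w\,\ho$.

\begin{proposition}\label{prop:insert}
Let $v$ be a new letter. Put $g(p):=1/(x_p-x_v)$ for letters $p$ of $w$, and $g(\hz)=g(\ho):=0$. The sum of $\psi$ over all insertions of $v$ into $w$ between $a$ and $b$ equals
\[
\bigl(g(a)-g(b)\bigr)\,\psi(w).
\]
\end{proposition}

\begin{proof}
Placing $v$ between adjacent letters $p,q$ of $w$ multiplies $\psi(w)$ by
\[
\frac{x_p-x_q}{(x_p-x_v)(x_v-x_q)}=g(p)-g(q).
\]
The factor is also $g(p)-g(q)$ when $p=\hz$ or $q=\ho$. So the sum telescopes.
\end{proof}

In particular, the sum over \emph{all} insertions of $v$ is zero. Hence $\Psi_P=0$ whenever $|P|\ge2$ and $P$ has an isolated element.

\begin{corollary}\label{cor:insert}
Let $v_1,\dots,v_m$ be new letters, $m\ge1$, and let $E$ consist of the pairs among $(a,v_1),(v_1,v_2),\dots,(v_m,b)$ that avoid $\hz$ and $\ho$. The sum of $\psi$ over all insertions of $v_1,\dots,v_m$, in this order but not necessarily adjacent, between $a$ and $b$ equals
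\[
\frac{\varepsilon\,\psi(w)}{\prod_{(i,j)\in E}(x_i-x_j)},
\qquad\text{where }\
\varepsilon:=\begin{cases}
x_a-x_b&\text{if }a\ne\hz\text{ and }b\ne\ho,\\
0&\text{if }a=\hz\text{ and }b=\ho,\\
1&\text{otherwise.}
\end{cases}
\]
\end{corollary}

\begin{proof}
For $m=1$ this is Proposition~\ref{prop:insert}. For $m>1$, insert $v_m$ last, between $v_{m-1}$ and $b$. This multiplies the sum by $1/(x_{v_{m-1}}-x_{v_m})$ if $b=\ho$, and otherwise by
\[
\frac{x_{v_{m-1}}-x_b}{(x_{v_{m-1}}-x_{v_m})(x_{v_m}-x_b)}.
\]
The claimed formula changes by the same factor.
\end{proof}

\section{Ears and Theorem A}\label{sec:A}

\begin{definition}
Say that $P$ arises from a subposet $Q$ by attaching an \emph{ear} if the Hasse diagram of $\hat P$ is that of $\hat Q$ together with a path
\[
a=v_0\lessdot v_1\lessdot\cdots\lessdot v_m\lessdot v_{m+1}=b,
\]
where $a<b$ in $\hat Q$ and $v_1,\dots,v_m$ are new elements, $m\ge 1$. The ear is \emph{closed} if $a\neq\hz$ and $b\ne\ho$. As above, $E$ is the set of its edges that avoid $\hz$ and $\ho$.
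\end{definition}

\subsection{Finding an ear}

\begin{proposition}\label{prop:ear}
A strongly planar poset $P$ that is not a chain arises from a strongly planar poset $Q$ by attaching an ear. The bounded regions of $P$ are those of $Q$ and, if the ear is closed, one more, lying between the ear and a saturated chain of $Q$ from $a$ to $b$.
\end{proposition}

\begin{proof}
Let $\gamma$ be the \emph{left boundary} of the drawing of $\hat P$, that is, the path from $\hz$ to $\ho$ that always takes the leftmost edge upward. Every edge lies on a rising path from $\hz$, so nothing lies to the left of $\gamma$.

Since $P$ is not a chain, some element of $\gamma$ has at least two upper covers; let $a$ be the highest one. A rising path that leaves $\gamma$ at $a$ rejoins it, at $\ho$ if not sooner. So some element of $\gamma$ above $a$ has at least two lower covers; let $b$ be the lowest one. The elements of $\gamma$ strictly between $a$ and $b$ have degree two.

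Erase the part of $\gamma$ between $a$ and $b$, keeping its ends. Then $a$ retains an upward edge and $b$ a downward edge, so every remaining edge still lies on a rising path from $\hz$ to $\ho$. The left boundary $\gamma'$ of what remains passes through $a$ and $b$, because these are the leftmost points at their heights. Hence the erased path was not a single covering edge, and what remains is the Hasse diagram of $\hat Q$ for a proper subposet $Q$.

The erased path is thus an ear running to the left of $\gamma'$. If it is closed, it cuts one new region out of the unbounded region of $Q$, with right side the part of $\gamma'$ from $a$ to $b$. Otherwise it adds to the diagram of $Q$ only a pendant or isolated path in the unbounded region.
\end{proof}

\subsection{The effect of an ear on the ring}

\begin{proposition}\label{prop:ring}
Let $P$ arise from $Q$ by attaching an ear, and let $T$ be the polynomial ring $R_Q[U_{ij}:(i,j)\in E]$. If the ear is not closed, then $U_{ij}\mapsto t_i/t_j$ gives
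\[
R_P\cong T,\qquad\qquad \HHH_P=\frac{\HHH_Q}{\prod_{E}(1-X_i/X_j)}.
\]
If the ear is closed, it gives
\[
R_P\cong T\Big/\Bigl(\prod_{E}U_{ij}-t_a/t_b\Bigr),\qquad
\HHH_P=\frac{(1-X_a/X_b)\,\HHH_Q}{\prod_{E}(1-X_i/X_j)}.
\]
\end{proposition}

\begin{proof}
By the definition of $K_P$, any $z\in K_P\cap\ZZ^P$ can be written as
\[
z=z'+\sum_{i=0}^m d_i\,(e_{v_i}-e_{v_{i+1}}),\qquad z'\in K_Q,\quad d_i\in\RR_+,
\]
with $d_0=0$ if $a=\hz$, and $d_m=0$ if $b=\ho$. We may assume $\min_i d_i=0$. This is automatic unless the ear is closed, and in that case we can subtract the minimum from every $d_i$, since $\sum_i(e_{v_i}-e_{v_{i+1}})=e_a-e_b$ lies in $K_Q$.

The coordinates at the new elements give $d_i-d_{i-1}=z_{v_i}$ for $1\le i\le m$. Together with $\min_i d_i=0$, this determines the $d_i$ and shows that they are integers. So $z'$ is also determined and integral.

It follows that $R_P$ is a free $R_Q$-module, with basis the images of the following monomials in the new variables: all of them if the ear is not closed, and those not divisible by $\prod_E U_{ij}$ if it is closed. The same monomials span the asserted ring over $R_Q$, so its natural map to $R_P$ is an isomorphism. Summing over this basis gives the formulas for $\HHH_P$.
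\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem A]
If $P$ is a chain, it has no bounded region and one linear extension. Its vectors $e_i-e_j$ with $i\lessdot j$ form a basis of the lattice of integer vectors with sum zero, so all three parts hold. Otherwise take $Q$ and the ear from Proposition~\ref{prop:ear}, and assume the theorem for $Q$.

By induction, the $f_\rho$ of $Q$ form a regular sequence in $k[U_{ij}:i\lessdot_Pj]$ with quotient $T$. If the ear is closed, the new region $\rho$ has $\min(\rho)=a$ and $\max(\rho)=b$, and $f_\rho$ maps to $\prod_EU_{ij}-t_a/t_b$. This is a nonzero element of the domain $T$, so $f_\rho$ extends the regular sequence. Parts (i) and (ii) now follow from Proposition~\ref{prop:ring}.

The linear extensions of $P$ are obtained from those of $Q$ by inserting $v_1,\dots,v_m$ in order between $a$ and $b$. Corollary~\ref{cor:insert} therefore gives
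\[
\Psi_P=\frac{\varepsilon\,\Psi_Q}{\prod_E(x_i-x_j)}.
\]
This proves (iii), because $P$ is connected exactly when $Q$ is connected and $(a,b)\ne(\hz,\ho)$.
\end{proof}

\begin{example}
To the chain $2\lessdot4\lessdot5$ attach the closed ear $2\lessdot3\lessdot5$, and then the ear $\hz\lessdot1\lessdot3$. The first ear brings the relation $U_{23}U_{35}-U_{24}U_{45}$ and the second brings the free variable $U_{13}$. Likewise
\[
\Psi_P=\frac1{(x_2-x_4)(x_4-x_5)}\cdot\frac{x_2-x_5}{(x_2-x_3)(x_3-x_5)}\cdot\frac1{x_1-x_3}.
\]
\end{example}

\section{Application: inserting two letters, and Theorem B}\label{sec:B}

\subsection{A recurrence}

For bipartite posets, the next hypothesis says that the edge $uv$ is \emph{bisimplicial} in the sense of Golumbic and Goss \cite{GG}.

\begin{proposition}\label{prop:two}
Let $|P|\ge3$, and let $u<v$ with $u$ minimal and $v$ maximal. Suppose that $a<b$ for all $a,b\in P\setminus\{u,v\}$ with $a<v$ and $u<b$. Then
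\[
(x_u-x_v)\,\Psi_P=\Psi_{P\setminus u}+\Psi_{P\setminus v}.
\]
\end{proposition}

\begin{proof}
Let $W$ be the set of words obtained from a linear extension of $P\setminus\{u,v\}$ by inserting $u$ anywhere, and then $v$ anywhere after $u$. Let $W_u\subseteq W$ consist of the words in which $u$ precedes everything above it in $P$. Let $W_v\subseteq W$ consist of those in which $v$ follows everything below it.

Then $\LLL(P)=W_u\cap W_v$. Also $W=W_u\cup W_v$, since a word in neither set would contain letters $b,u,v,a$ in this order with $a<b$. Writing $\psi(\cdot)$ for the sum over a set of words, we get
\[
\Psi_P=\psi(W_u)+\psi(W_v)-\psi(W).
\]
The set $W_u$ arises from $\LLL(P\setminus v)$ by inserting $v$ after $u$, and $W_v$ arises from $\LLL(P\setminus u)$ by inserting $u$ before $v$. By Corollary~\ref{cor:insert}, the three terms are $\Psi_{P\setminus v}/(x_u-x_v)$, $\Psi_{P\setminus u}/(x_u-x_v)$ and $0$.
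\end{proof}

\begin{proof}[Proof of the path formula in Theorem B]
The rows of $D$ are intervals of columns whose endpoints weakly increase with the row number. So for $i<i'$ and $j<j'$,
\begin{equation}\label{eq:skew}
(i,j'),(i',j)\in D\quad\Longrightarrow\quad(i,j),(i',j')\in D.
\end{equation}
Let $F(i,j)$ be the value of $\Psi$ on the subposet $\{x_i,\dots,x_r,y_j,\dots,y_c\}$. We show by downward induction on $i+j$ that, for $i\le r$ and $j\le c$, it is the sum of $\prod_{(p,q)\in\pi}(x_p-y_q)^{-1}$ over the paths $\pi$ from $(i,j)$ to $(r,c)$.

If $(i,j)\notin D$, then \eqref{eq:skew} shows that $x_i$ or $y_j$ is isolated in this subposet, so $F(i,j)=0$. If $(i,j)=(r,c)\in D$, then $F(i,j)=1/(x_r-y_c)$. For any other cell of $D$, \eqref{eq:skew} lets us apply Proposition~\ref{prop:two} with $u=x_i$ and $v=y_j$:
\[
F(i,j)=\frac{F(i+1,j)+F(i,j+1)}{x_i-y_j}.
\]
A term with index $r+1$ or $c+1$ vanishes, since it belongs to an antichain with at least two elements. The path sums obey the same recurrence, by their first step.
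\end{proof}

\subsection{Schubert polynomials}

Let $\symm[\nu]$ be the double Schubert polynomial of the permutation with Lehmer code $\nu$, and let $\partial_i$ be the divided difference in $x_i,x_{i+1}$. Put $q_m(x):=\prod_{\ell<m}(x-y_\ell)$. We use the two standard rules that characterize these polynomials (see \cite{Mac}):
\begin{align*}
\symm[\nu]&=\textstyle\prod_i q_{\nu_i+1}(x_i)&&\text{if $\nu$ is weakly decreasing},\\
\partial_i\,\symm[\nu]&=\symm[\nu_1,\dots,\nu_{i-1},\nu_{i+1},\nu_i-1,\nu_{i+2},\dots]&&\text{if }\nu_i>\nu_{i+1}.
\end{align*}

\begin{proof}[Proof of the Schubert form in Theorem B]
Number the columns from the left. The first rule identifies the denominator as $\symm[\lambda]$. Write $N_\lambda$ for the numerator, in which a path has weight $\prod(x_i-y_j)$ over the cells it misses. Thus $N_\lambda=1$ if $r=1$.

For $r\ge2$, take a corner-to-corner path in the diagram $\lambda'$ formed by rows $2,\dots,r$, and let $m$ be its leftmost column in row $2$. Its weight is $q_m(x_2)G$, with $G$ free of $x_1$ and $x_2$. Since $q_m(x_1)q_m(x_2)G$ is symmetric in $x_1,x_2$, the Leibniz rule gives
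\[
\partial_1\bigl(q_{\lambda_2+1}(x_1)\,q_m(x_2)\,G\bigr)
=\sum_{j=m}^{\lambda_2}q_j(x_1)\,q_m(x_2)\,G\prod_{j<\ell\le\lambda_2}(x_2-y_\ell).
\]
The term indexed by $j$ is the weight of the path in $\lambda$ that enters row $2$ in column $j$ and then follows the given path. Every path in $\lambda$ arises once, so
\[
N_\lambda=\partial_1\bigl(q_{\lambda_2+1}(x_1)\,N_{\lambda'}(x_2,\dots,x_r)\bigr).
\]
Iterating, and noting that $\partial_j$ commutes with polynomials in $x_1,\dots,x_{j-1}$, we obtain
\[
N_\lambda=\partial_1\cdots\partial_{r-1}\,\symm[\lambda_2,\dots,\lambda_r,0]=\symm[0,\lambda_2-1,\dots,\lambda_r-1].\qedhere
\]
\end{proof}

\section{The last letter and Theorem C}\label{sec:C}

This is the usual induction behind the hook formula for forests.

\begin{proof}[Proof of Theorem C]
Put $\Phi_\emptyset:=1$, and sort the linear extensions by their last letter $m$. Deleting a maximal element $m$ leaves the other $h_i$ unchanged, so by induction
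\[
\Bigl(\sum_{j\in P}x_j\Bigr)\Phi_P=\sum_{m\text{ maximal}}\Phi_{P\setminus m}=\sum_{m\text{ maximal}}\frac{h_m}{\prod_{i\in P}h_i}.
\]
Each element of a forest lies weakly below exactly one maximal element. Hence $\sum_m h_m=\sum_jx_j$, and this factor cancels.
\end{proof}

\section{Notches and the Laplace transform}\label{sec:cone}

Nothing above depends on this section. For $z\in\RR^P$ and $I\subseteq P$, write $z(I):=\sum_{i\in I}z_i$. We use the supply--demand theorem for network flows \cite{Gale,FF} in the following form:
\begin{equation}\label{eq:gale}
K_P=\{z:\ z(P)=0\text{ and }z(I)\ge0\text{ for all order ideals }I\},
\end{equation}
and the integer points of $K_P$ are the $\NN$-linear combinations of the $e_i-e_j$ with $i\lessdot_Pj$.

\subsection{Closing a notch}

Suppose that $a\lessdot b$ and $a\lessdot c$, and that $b,c$ lie in different components of $P\setminus A$, where $A:=P_{\le a}$. Let $\bar P$ be obtained by identifying $c$ with $b$.

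\begin{theorem}[{\cite[Theorem 8.6]{BFLR}}]
One has $R_{\bar P}\cong R_P/(t_a/t_b-t_a/t_c)$, so a complete intersection presentation of $R_P$ yields one of $R_{\bar P}$. Moreover,
\[
\HHH_{\bar P}=(1-X_a/X_b)\,\HHH_P\big|_{X_c=X_b},\qquad
\Psi_{\bar P}=(x_a-x_b)\,\Psi_P\big|_{x_c=x_b}.
\]
\end{theorem}

\begin{proof}
Let $C$ be the component of $c$ in $P\setminus A$, and let $B:=P\setminus(A\cup C)$. Then $B$ and $C$ are upper sets, with no relations between them.

The map $R_P\to R_{\bar P}$ that sets $t_c=t_b$ hits all the generators, so it is onto. Its kernel is spanned by the $t^z-t^{z'}$ with $z,z'\in K_P\cap\ZZ^P$ and $z=z'+d(e_b-e_c)$, $d\ge1$. We claim that $z-(e_a-e_c)\in K_P$. By \eqref{eq:gale}, we need $z(I)\ge1$ for each ideal $I$ that contains $a$ but not $c$. Now $B\setminus I$ is an upper set, so $z(B\setminus I)\le0$. Also $I\cup B$ is an ideal that contains $b$ but not $c$. Hence
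\[
z(I)\ge z(I\cup B)=z'(I\cup B)+d\ge1 .
\]
So $t^z$ is divisible by $t_a/t_c$ in $R_P$. Replacing this factor by $t_a/t_b$ lowers $d$ by one, and by induction $t_a/t_b-t_a/t_c$ generates the kernel. This element is a nonzero divisor, as $R_P$ is a domain. It is homogeneous of degree $e_a-e_b$ for the $\ZZ^{\bar P}$-grading, which is positive because $\bar P$ is a poset. The assertions on presentations and on $\HHH_{\bar P}$ follow.

Next, given a linear extension of $P$, let $c_1\cdots c_m$ be the subword formed by the letters of $C$ that come after $a$, and let $w$ be the complementary subword. Here $c=c_\ell$ for some $\ell$. The linear extensions with the same two subwords are exactly the insertions of $c_1,\dots,c_m$ into $w$, in order, after $a$. By Corollary~\ref{cor:insert}, this class contributes to $\Psi_P$ the term
\begin{equation}\label{eq:class}
\frac{\psi(w)}{(x_a-x_{c_1})(x_{c_1}-x_{c_2})\cdots(x_{c_{m-1}}-x_{c_m})}.
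\end{equation}
The linear extensions of $\bar P$ correspond to those of $P$ in which $c$ immediately follows $b$. Within our class they arise from $w$ by inserting $c_1,\dots,c_{\ell-1}$ between $a$ and $b$, and $c_{\ell+1},\dots,c_m$ after $b$. By Corollary~\ref{cor:insert} again, they contribute to $\Psi_{\bar P}$ the value of \eqref{eq:class} at $x_c=x_b$, multiplied by $x_a-x_b$.
\end{proof}

\subsection{Identifying $\Psi_P$ and $\Phi_P$}

The next proof flips cones in the manner of Lawrence \cite{La}, and ends with the usual involution for a conically contractible poset. Normalize Lebesgue measure on the hyperplane $z(P)=0$ so that its integer lattice has covolume one.

\begin{proposition}[{\cite[Proposition 3.1]{BFLR}}]
If $x\in\RR^P$ has distinct coordinates, and $x_i>x_j$ whenever $i<_Pj$, then
\[
\Psi_P=\int_{K_P}e^{-\langle x,z\rangle}\,dz .
\]
If all $x_i>0$, then $\Phi_P$ is the integral of $e^{-\langle x,z\rangle}$ over $\{z\in\RR_+^P: z_i\ge z_j\text{ for }i<_Pj\}$.
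\end{proposition}

\begin{proof}
The second cone is dissected by the unimodular cones $z_{w_1}\ge\cdots\ge z_{w_n}\ge0$ for $w\in\LLL(P)$, and their integrals are the terms of $\Phi_P$.

For the first claim, let $w\in\LLL(P)$, and put $s_i:=z(\{w_1,\dots,w_i\})$ and $\delta_i:=x_{w_i}-x_{w_{i+1}}$ for $1\le i<n$. The $s_i$ are unimodular coordinates on the hyperplane, and $\langle x,z\rangle=\sum_i\delta_is_i$. Using brackets for truth values, set
\[
\chi_w(z):=\prod_{i=1}^{n-1}\bigl([\delta_i>0]-[s_i<0]\bigr).
\]
For either sign of $\delta$, one has $\int_\RR([\delta>0]-[s<0])e^{-\delta s}\,ds=1/\delta$. So $\chi_w(z)e^{-\langle x,z\rangle}$ integrates to $\psi(w)$, and it suffices to show that $\sum_w\chi_w$ is the indicator function of $K_P$.

Fix $z$, and call an ideal $I$ \emph{negative} if $z(I)<0$. On expanding the products, each chain $\sigma$ of negative ideals, including the empty chain, occurs for exactly one $w$. This $w$ lists the successive blocks that $\sigma$ cuts out of $P$, each in order of decreasing $x$. Thus $\sum_w\chi_w(z)=\sum_\sigma(-1)^{|\sigma|}$, which is $1$ when $z\in K_P$.

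If $z\notin K_P$, choose an ideal $M$ minimizing $z(M)$; it is negative by \eqref{eq:gale}. Given $\sigma$, let $I$ be its smallest member not contained in $M$, or $I:=P$ if there is none. The ideal $I\cap M$ is comparable with every member of $\sigma$. It is negative, because either it equals $M$ or
\[
z(I\cap M)=z(I)+z(M)-z(I\cup M)\le z(I)<0 .
\]
Adding $I\cap M$ to $\sigma$, or removing it if present, leaves $I$ unchanged. This is a sign-reversing involution, so the sum is $0$.
\end{proof}

\end{document}
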